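\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\usepackage{microtype}
\usepackage[plainpages=false,hypertexnames=false]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Optimal regularity for the $L_p$ Christoffel-Minkowski problem]{A sharp weighted gradient estimate and optimal regularity for the $L_p$ Christoffel-Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal H\"older regularity for the $L_p$ Minkowski and $L_p$ Christoffel-Minkowski problems when no symmetry is imposed and the origin may lie on the boundary of the solution. Let $2\leq k\leq n$ and $1<p<k+1$. For every positive smooth $f$, the equation $\sigma_k(\nabla^2h+hI)=fh^{p-1}$ on $\mathbb{S}^n$ has exactly one nontrivial nonnegative admissible weak solution, and this solution belongs to $C^{1,\beta}$ with $\beta=\min\{1,p/(k+1-p)\}$. Whenever $\beta<1$, the exponent cannot be improved, even for convex solutions. The proof rests on a weighted gradient estimate with the best possible weight. This estimate first excludes collapse, and is then converted, with no loss in the exponent, into a global H\"older estimate for the gradient.
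\end{abstract}

\maketitle
\baselineskip16pt \parskip3pt

\section{Introduction}
The $L_p$ Brunn-Minkowski theory associates with a convex body in $\R^{n+1}$ a family of area measures on the unit sphere, and one of its main tasks is to recover the body from such a measure \cite{L93}. For the $k$-th $L_p$ area measure this is the $L_p$ Christoffel-Minkowski problem, and the case $k=n$ is the $L_p$ Minkowski problem. When the measure has a density, the support function $h$ of the body satisfies
\begin{equation}\label{main-eq}
\sigma_k(\nabla^2h+hI)=fh^{p-1},\qquad h\geq0,\qquad\text{on }\Sn,
\end{equation}
where $\sigma_k$ is the $k$-th elementary symmetric function of the eigenvalues. If $p>k+1$, the maximum principle keeps $h$ away from zero and the solutions are smooth \cite{CW06,GL00,HMS04}. If $1<p<k+1$, this is no longer true. Even for smooth positive $f$, the origin may lie on the boundary of the body, $h$ may vanish on an open set, and the equation degenerates there. For this reason most results on smooth solutions in this range assume that $f$ is even (see, e.g., \cite{LO95,GX18,Gu23}).

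Without symmetry, the basic question is how regular $h$ is across its zero set. For $k=n$, Chou and Wang \cite{CW06} constructed a nonnegative solution and showed that it is $C^{1,\alpha}$ for some $\alpha>0$, and $C^{1,1}$ when $p$ is large enough; see also \cite{GL00,HLYZ05}. Huang and Lu \cite{HL13} gave conditions on $f$ that make the solution smooth. Guan and Xia \cite{GX18} proved $C^{1,1}$ estimates for admissible solutions of \eqref{main-eq} when $p\geq(k+1)/2$. To our knowledge, the optimal regularity for $1<p<(k+1)/2$ has remained open, and for $k<n$ no H\"older estimate for $\nabla h$ was available in this range. We settle this question for all $2\leq k\leq n$.

Our starting point is the method of J.~Hu, Y.~Hu and Yang \cite{HHY26}. They prove a weighted gradient estimate
\begin{equation}\label{weighted}
|\nabla h|^2\leq N(\max h)^{2-\gamma}h^\gamma
\end{equation}
by the maximum principle, and show that this inequality alone prevents an even capillary hypersurface from collapsing. The method goes back to Guan \cite{Gu23} in the closed case, and related estimates appear in \cite{GX18,HI24,HI26,LL26}. In the even setting any positive $\gamma$ suffices, and the conclusion is a bound for $\max h/\min h$. No such bound holds for general data. We show that \eqref{weighted} still prevents collapse, and that the value of $\gamma$ now determines the regularity of $h$.

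For the purpose of approximation we work with the normalized equation
\begin{equation}\label{gen-eq}
\sigma_k(\nabla^2h+hI)=f\psi(h),\qquad\max_{\Sn}h=1,
\end{equation}
where $\psi$ is a positive smooth function on $(0,1]$ such that $q(t):=t\psi'(t)/\psi(t)$ satisfies
\begin{equation}\label{structure}
p-1\leq q(t)\leq k+1,\qquad|tq'(t)|\leq k+1.
\end{equation}
A $C^2$ function $h$ is called \emph{admissible} if $\sigma_j(\nabla^2h+hI)>0$ for $1\leq j\leq k$. The passage from the gradient estimate to regularity is made by the following lemma.

\begin{lem}\label{Holder}
Let $2\leq k\leq n$ and $1<p<k+1$, and assume \eqref{structure}. Let $h$ be a positive, smooth, admissible solution of \eqref{gen-eq} such that
\begin{equation}\label{hyp}
h^2+|\nabla h|^2\leq Nh^\gamma\quad\text{on }\Sn
\end{equation}
for some $\gamma\in(0,1]$. Then
\[
\|h\|_{C^{1,\beta}(\Sn)}\leq C,\qquad\beta=\frac{\gamma}{2-\gamma},
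\]
where $C$ depends only on $n,k,p,\gamma,N$ and $\|\log f\|_{C^{1,\beta}}$.
\end{lem}

Inequality \eqref{hyp} says that $h$ grows at most like the power $1+\beta$ away from the points where it is small. The lemma extends this rate to all pairs of points. Its proof applies the maximum principle to second differences, a device used for optimal transport by Caffarelli \cite{C00} and, with H\"older exponents, by Kolesnikov \cite{K10}. In our situation the differences of the degenerate right-hand side are controlled exactly by \eqref{hyp}.

It remains to find the best $\gamma$. The estimates of \cite{HI26,HHY26} for $k$-homogeneous curvature functions require $\gamma<2(p-1)/k$. In place of the quotient $|\nabla h|^2/h^\gamma$, on which their test functions are modelled, we use
\[
\frac{h^2+|\nabla h|^2}{h^\gamma}\exp\Big(\frac{\gamma}{2-\gamma}\,h^{1-\gamma/2}\Big),\qquad\gamma=\frac{2p}{k+1}.
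\]
We also keep a nonnegative term which those proofs do not need. For $\sigma_k$ this term raises the range to $\gamma<2p/(k+1)$, and the ex\-po\-nen\-tial factor allows us to reach the endpoint. The value $\gamma=1$ corresponds to the threshold $p=(k+1)/2$ of \cite{GX18}.

We call a continuous function $h\geq0$, $h\not\equiv0$, a \emph{weak solution} of \eqref{main-eq} if it is the uniform limit of positive, smooth, admissible functions $h_j$ such that the measures $\sigma_k(\nabla^2h_j+h_jI)\,dx$ converge weakly to $fh^{p-1}\,dx$. Every convex body that solves the $L_p$ Christoffel-Minkowski problem in the sense of measures gives a weak solution (see Section \ref{sec2}). We can now state our main theorem.

\begin{theo}\label{main}
Let $2\leq k\leq n$ and $1<p<k+1$, and put
\[
\beta=\min\Big\{1,\frac{p}{k+1-p}\Big\}.
\]
Let $f\in C^{1,\beta}(\Sn)$ be positive.
\begin{enumerate}[(i)]
\item Eq. \eqref{main-eq} has a weak solution $h\in C^{1,\beta}(\Sn)$, and
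\[
\|h\|_{C^{1,\beta}(\Sn)}\leq C,\qquad|\nabla h|^2\leq Ch^{\frac{2p}{k+1}},\qquad\max_{\Sn}h\geq C^{-1},
\]
where $C$ depends only on $n,k,p$ and $\|\log f\|_{C^{1,\beta}}$.
\item The weak solution is unique. In particular, if a convex body containing the origin solves \eqref{main-eq} in the sense of measures, then it is strictly convex and its support function satisfies the estimates in (i).
\item If $p<(k+1)/2$, there is a positive $f\in C^\infty(\Sn)$ for which the weak solution is the support function of a convex body and does not belong to $C^{1,\beta'}(\Sn)$ for any $\beta'>\beta$.
\end{enumerate}
\end{theo}

\begin{rem}
No symmetry or convexity condition is placed on $f$, and the constants do not depend on the size or shape of $\{h=0\}$. For $k=n$, admissibility means convexity, so Theorem \ref{main} gives the optimal regularity of the solution of Chou and Wang. In that case the free boundary theory of Jin, Tu and Xiong \cite{JTX25}, following \cite{S05,HTW24}, already describes the solution near strictly convex boundary points of a zero set with interior. That theory relies on the affine invariance of the Monge-Amp\`ere operator, which is not available for $k<n$. For $p\geq(k+1)/2$ we recover the $C^{1,1}$ estimate of \cite{GX18}. For $k<n$ we do not address the separate questions of when the weak solution is convex and whether it is smooth on $\{h>0\}$.
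\end{rem}

Section \ref{sec2} collects the facts on admissible functions that we need. Section \ref{sec3} contains the weighted gradient estimate and the resulting non-collapsing estimate. Lemma \ref{Holder} is proved in Section \ref{sec4}, and Theorem \ref{main} in Section \ref{sec5}.

\section{Basics of admissible functions}\label{sec2}
Throughout, $2\leq k\leq n$ and $1<p<k+1$. The letters $c$ and $C$ denote positive constants that may change from line to line. For a function $h$ on $\Sn$ we write
\[
b=b[h]=\nabla^2h+hI,\qquad\rho^2=h^2+|\nabla h|^2 .
\]
The tensor $b$ satisfies the Codazzi equation $\nabla_mb_{ij}=\nabla_jb_{im}$.

Let $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$, regarded as a cone of vectors or of symmetric matrices. We use the following standard properties (see, e.g., \cite{CNS85}). The cone $\Gamma_k$ is convex. On it, $\sigma_k^{1/k}$ and $\log\sigma_k$ are concave and have positive definite derivatives. Deleting one entry from a vector in $\Gamma_k$ leaves a vector in $\Gamma_{k-1}$. Since $k\geq2$, we have $|b|\leq\sigma_1(b)$ on $\Gamma_k$.

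For an admissible $h$, set
\[
F^{ij}=\frac{\partial\log\sigma_k}{\partial b_{ij}},\qquad\cL=F^{ij}\nabla^2_{ij},\qquad\cT=\sum_iF^{ii}=(n-k+1)\frac{\sigma_{k-1}}{\sigma_k}.
\]
Then $F^{ij}b_{ij}=k$, and the Newton-Maclaurin inequalities give
\begin{equation}\label{NM}
\cT\geq c\,\sigma_k^{-1/k},\qquad\cT\geq c\Big(\frac{\sigma_1}{\sigma_k}\Big)^{\frac1{k-1}}.
\end{equation}
By the Codazzi equation, $\nabla(\rho^2)=2b\nabla h$ and
\begin{equation}\label{Lh}
\cL h=k-h\cT,\qquad\cL(\rho^2)=2F^{ij}b_{im}b_{mj}-2kh+2\langle\nabla h,\nabla\log\sigma_k\rangle.
\end{equation}

We also denote by $h$ the extension of $h$ to $\R^{n+1}\setminus\{0\}$ that is homogeneous of degree one. Then $|Dh(x)|=\rho(x/|x|)$. The Euclidean Hessian $D^2h(x)$ annihilates $x$, and its restriction to $x^\perp$ is $b(x/|x|)/|x|$. Hence $D^2h$ belongs to the cone $\Gamma_k$ of $(n+1)\times(n+1)$ matrices when $h$ is admissible. In particular, $h$ is subharmonic in $\R^{n+1}\setminus\{0\}$.

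A convex body $K$ containing the origin, with support function $h$, \emph{solves \eqref{main-eq} in the sense of measures} if its $k$-th area measure satisfies
\[
\binom nk\,dS_k(K,\cdot)=fh^{p-1}\,dx.
\]
Such a body is the Hausdorff limit of smooth, positively curved bodies containing the origin in their interiors, and area measures are weakly continuous \cite[Secs.~3.4 and 4.2]{S14}. Therefore $h$ is a weak solution.

The next lemma is a consequence of the Alexandrov-Fenchel inequality for admissible functions of Guan, Ma, Trudinger and Zhu \cite{GMTZ10}. We include a proof, using the argument of Shenfeld and van Handel \cite{SvH19}.

\begin{lem}\label{Mink}
If $u$ and $v$ are positive, smooth and admissible, then
\[
\int_{\Sn}v\,\sigma_k(b[u])\geq\Big(\int_{\Sn}v\,\sigma_k(b[v])\Big)^{\frac1{k+1}}\Big(\int_{\Sn}u\,\sigma_k(b[u])\Big)^{\frac k{k+1}}.
\]
\end{lem}

\begin{proof}
Let $\sigma_k(\cdot,\dots,\cdot)$ be the polarization of $\sigma_k$. By the Codazzi equation and integration by parts, the form
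\[
V(u_0,\dots,u_k)=\int_{\Sn}u_0\,\sigma_k(b[u_1],\dots,b[u_k])
\]
is symmetric. Consider the operator
\[
\cA w=\frac{u\,\sigma_k(b[w],b[u],\dots,b[u])}{\sigma_k(b[u])}.
\]
It is elliptic and self-adjoint in $L^2(u^{-1}\sigma_k(b[u])\,dx)$, and $\langle w',\cA w\rangle=V(w',w,u,\dots,u)$. Since $\cA u=u>0$, its largest eigenvalue is $1$ and is simple. The concavity of $\sigma_k^{1/k}$ means that
\[
\sigma_k(b[w],b[u],\dots,b[u])^2\geq\sigma_k(b[w],b[w],b[u],\dots,b[u])\,\sigma_k(b[u]).
\]
Multiplying by $u/\sigma_k(b[u])$ and integrating, we get $\|\cA w\|^2\geq\langle w,\cA w\rangle$. Thus all the other eigenvalues are nonpositive, and
\[
V(w,w,u,\dots,u)\,V(u,\dots,u)\leq V(w,u,\dots,u)^2
\]
for every smooth $w$. Apply this with $u$ replaced by $u_t=(1-t)u+tv$ and with $w=v-u$. It shows that $\phi(t)=V(u_t,\dots,u_t)^{1/(k+1)}$ is concave on $[0,1]$. The inequality $\phi(1)\leq\phi(0)+\phi'(0)$ is the assertion.
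\end{proof}

We also record the usual estimate for nondegenerate equations.

\begin{lem}\label{higher}
Let $h\in C^{4,1/2}(\Sn)$ be an admissible solution of $\sigma_k(b[h])=e^{G(x,h)}$ with $C_0^{-1}\leq h\leq C_0$ and $|\nabla h|\leq C_0$. Then $\|h\|_{C^{4,1/2}}$ is bounded in terms of $n,k,C_0$ and the $C^{2,1/2}$ norm of $G$ on $\Sn\times[C_0^{-1},C_0]$.
\end{lem}

\begin{proof}
We have $\Delta b_{ij}=\nabla^2_{ij}\sigma_1+nb_{ij}-\sigma_1\delta_{ij}$, and concavity gives $F^{ij}\Delta b_{ij}\geq\Delta\log\sigma_k\geq-C(1+\sigma_1)$. At a maximum point of $\sigma_1$, it follows from \eqref{NM} that
\[
0\geq\cL\sigma_1\geq-C(1+\sigma_1)+\sigma_1\cT\geq-C(1+\sigma_1)+c\,\sigma_1^{\frac k{k-1}}.
\]
So $|b|\leq\sigma_1\leq C$, and the equation is uniformly elliptic. The Evans-Krylov and Schauder estimates \cite{GT01} complete the proof.
\end{proof}

\section{A sharp weighted gradient estimate}\label{sec3}
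In this section $h\in C^3(\Sn)$ is a positive admissible solution of \eqref{gen-eq}, and \eqref{structure} holds. All constants depend only on $n,k,p$ and $L:=\max|\nabla\log f|$. We put
\[
\gamma=\frac{2p}{k+1}\in(0,2),\qquad\theta=1-\frac\gamma2 .
\]

At a maximum point of $h$ we have $b\leq I$, and hence $\sigma_k(b)\leq\binom nk$. Moreover, $\max f\leq e^{\pi L}\min f$, and $\psi(t)\leq\psi(1)t^{p-1}$ by \eqref{structure}. Therefore
\begin{equation}\label{upper}
\psi(1)\max f\leq C,\qquad\sigma_k(b)\leq Ch^{p-1}\quad\text{on }\Sn.
\end{equation}

\begin{lem}\label{grad}
There is a constant $N$ such that $\rho^2\leq Nh^\gamma$ on $\Sn$.
\end{lem}

\begin{proof}
We begin with a computation that will be used again in the next lemma. Consider
\[
\Phi=\log\rho^2-g(h),
\]
where $\chi(t):=tg'(t)$ satisfies $0<\chi<2$ and $\chi'\leq0$ on $(0,1]$. Let $x_0$ be a maximum point of $\Phi$, and set $\tau=h/\rho\in(0,1]$. At $x_0$,
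\begin{equation}\label{first}
b\nabla h=\frac{\chi\rho^2}{2h}\,\nabla h.
\end{equation}
Since $-g''\geq\chi/h^2$, we also have
\[
0\geq h\cL\Phi\geq\frac{h\,\cL(\rho^2)}{\rho^2}+\chi(1-\chi)\frac{F^{ij}h_ih_j}{h}-\chi\,\cL h .
\]
Insert \eqref{Lh} and $\nabla\log\sigma_k=\nabla\log f+q(h)\nabla h/h$. As $q\geq p-1$ and $|\nabla h|^2=(1-\tau^2)\rho^2$, we obtain
\begin{equation}\label{second}
\begin{split}
0\geq{}&\frac{2h}{\rho^2}F^{ij}b_{im}b_{mj}+\chi(1-\chi)\frac{F^{ij}h_ih_j}{h}\\
&+2(p-1)(1-\tau^2)-k\chi-2k\tau^2-2L\tau+\chi h\cT .
\end{split}
\end{equation}

Suppose that $\nabla h(x_0)\neq0$. By \eqref{first}, we can diagonalize $b$ in an orthonormal frame with $e_1=\nabla h/|\nabla h|$, and
\[
b_{11}=\frac{\chi\rho^2}{2h}>0,\qquad\kappa:=F^{11}b_{11}>0.
\]
The first line of \eqref{second} is then at least
\[
\chi\kappa+2(1-\chi)(1-\tau^2)\kappa\geq(2-\chi)(1-\tau^2)\kappa .
\]
Thus
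\begin{equation}\label{key}
0\geq(1-\tau^2)\big[(2-\chi)\kappa+2(p-1)\big]-k\chi-2k\tau^2-2L\tau+\chi h\cT .
\end{equation}
If $\nabla h(x_0)=0$, then $\tau=1$, and \eqref{key} follows directly from \eqref{second}, with the first term equal to zero.

We now choose
\[
g(t)=\gamma\log t-\frac{\gamma}{2\theta}t^\theta,\qquad\chi(t)=\gamma\Big(1-\frac{t^\theta}2\Big).
\]
Let $\Lambda=\rho^2/h^\gamma$. Since $\Lambda\leq e^\Phi\leq C\Lambda$, it suffices to bound $\Lambda(x_0)$, and we may assume that $\Lambda(x_0)>1$. At $x_0$ we then have
\begin{equation}\label{tau}
\tau=\Lambda^{-1/2}h^\theta<1,\qquad b_{11}\geq\frac\gamma4\Lambda h^{\gamma-1}.
\end{equation}

We claim that
\begin{equation}\label{kappa}
\kappa\geq1-C\Lambda^{-1/2}h^\theta .
\end{equation}
Let $\lambda'=(b_{22},\dots,b_{nn})\in\Gamma_{k-1}$. From $\sigma_k(b)=b_{11}\sigma_{k-1}(\lambda')+\sigma_k(\lambda')$ we get
\[
1-\kappa=\frac{\sigma_k(\lambda')}{\sigma_k(b)}.
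\]
If $\sigma_k(\lambda')\leq0$, the claim is clear. This covers the case $k=n$, where $\sigma_k(\lambda')=0$. Otherwise $\lambda'\in\Gamma_k$, and the Maclaurin inequality gives
\[
\sigma_k(\lambda')\leq C\sigma_{k-1}(\lambda')^{\frac k{k-1}}\leq C\Big(\frac{\sigma_k(b)}{b_{11}}\Big)^{\frac k{k-1}}.
\]
Our choice of $\gamma$ yields the identity $p-1+k(1-\gamma)=(k-1)\theta$. Hence, by \eqref{upper} and \eqref{tau},
\[
1-\kappa\leq C\Big(\frac{\sigma_k(b)}{b_{11}^k}\Big)^{\frac1{k-1}}\leq C\Lambda^{-\frac k{k-1}}h^\theta,
\]
which proves \eqref{kappa}.

Finally, substitute \eqref{tau} and \eqref{kappa} into \eqref{key} and drop the last term. We arrive at
\[
0\geq2p-(k+1)\chi-C\Lambda^{-1/2}h^\theta=\big(p-C\Lambda^{-1/2}\big)h^\theta .
\]
Therefore $\Lambda(x_0)\leq C$.
\end{proof}

The gradient estimate implies that the normalized equation cannot collapse to $\sigma_k=0$. This is the counterpart of the non-collapsing estimates in \cite{Gu23,HHY26}. It requires neither evenness nor convexity.

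\begin{lem}\label{noncol}
We have $C^{-1}\leq\psi(1)f\leq C$ on $\Sn$.
\end{lem}

\begin{proof}
The upper bound is contained in \eqref{upper}. For the lower bound, take $g(t)=\frac\gamma2\log t$, so that $\chi=\gamma/2$, and let $x_0$ be a maximum point of $e^\Phi=\rho^2/h^{\gamma/2}$. This function equals $1$ where $h=1$. By Lemma \ref{grad}, at $x_0$,
\[
1\leq\frac{\rho^2}{h^{\gamma/2}}\leq Nh^{\gamma/2},
\]
so $h(x_0)\geq c$. The first term in \eqref{key} is nonnegative, and thus $h\cT\leq C$ at $x_0$. By \eqref{NM}, $\sigma_k(b)\geq c$ at $x_0$. Since $\psi$ is increasing, $\psi(1)f(x_0)\geq c$, and the lemma follows from $\max f\leq e^{\pi L}\min f$.
\end{proof}

\section{A H\"older estimate for the gradient}\label{sec4}
In this section we work with the homogeneous extension of $h$ and write
\[
\delta_yv(x)=v(x+y)+v(x-y)-2v(x).
\]

\begin{proof}[Proof of Lemma \ref{Holder}]
Put $a=1+\beta=2/(2-\gamma)\in(1,2]$. We will show that
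\begin{equation}\label{diff}
\delta_yh(x)\leq C|y|^a|x|^{1-a}\qquad\text{whenever }0<|y|\leq|x|/2 .
\end{equation}
In Steps 1 and 2 we assume that $a<2$. The constant obtained there depends only on $n,k,p,N$ and $\|\log f\|_{C^{1,a-1}}$, and not otherwise on $a$. Since $h\leq1$, hypothesis \eqref{hyp} remains true when $\gamma$ is decreased. Hence the case $a=2$ of \eqref{diff} follows by letting $a\uparrow2$.

\emph{Step 1. The maximum principle.} Let $M$ be the supremum of
\[
\frac{\delta_yh(x)}{|y|^a|x|^{1-a}}
\]
over $0<|y|\leq|x|/2$. We may assume that $M>0$. The quotient is invariant under a common dilation of $x$ and $y$. For $|x|=1$ it tends to zero uniformly as $y\to0$, because $h$ is smooth and $a<2$. Hence $M$ is attained at a pair $(x,y)$ with $|x|=1$. If $|y|=1/2$, then $M\leq12$, since $0<h(x\pm y)\leq3/2$. So assume that $|y|<1/2$, and set
\[
\omega=\delta_yh(x)=M|y|^a,\qquad A=D^2h(x),\qquad A_\pm=D^2h(x\pm y).
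\]
The function $z\mapsto\delta_yh(z)-\omega|z|^{1-a}$ has a local maximum at $x$. Therefore
\begin{equation}\label{matrix}
A_++A_--2A\leq(a-1)\,\omega\,\big(a\,x\otimes x-\Pi\big),
\end{equation}
where $\Pi=I-x\otimes x$. Let $G=\log\sigma_k(D^2h)$. We claim that
\begin{equation}\label{deltaG}
\delta_yG(x)\leq C|y|^2 .
\end{equation}

{\em Case 1:} $k\leq n-1$. Let $\widehat F$ be the derivative of $\log\sigma_k$ at the $(n+1)\times(n+1)$ matrix $A$. It is positive definite. Since $Ax=0$,
\[
\widehat F(x\otimes x)=\frac{\sigma_{k-1}(b)}{\sigma_k(b)},\qquad\widehat F(\Pi)=(n-k+1)\frac{\sigma_{k-1}(b)}{\sigma_k(b)}.
\]
By concavity, \eqref{matrix} and $a<2\leq n-k+1$,
\[
\delta_yG(x)\leq\widehat F(A_++A_--2A)\leq(a-1)\,\omega\,\big(a-(n-k+1)\big)\frac{\sigma_{k-1}(b)}{\sigma_k(b)}\leq0 .
\]

{\em Case 2:} $k=n$. Denote by $A',A'_\pm$ the restrictions of the quadratic forms $A,A_\pm$ to $x^\perp$. They are positive definite, and $A_+'+A_-'\leq2A'$ by \eqref{matrix}. The concavity of $\log\det$ gives
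\[
\log\det A'_++\log\det A'_-\leq2\log\det A'=2G(x).
\]
The matrix $A_\pm$ has rank $n$, and its kernel is spanned by $\nu_\pm=(x\pm y)/|x\pm y|$. So its cofactor matrix is $\sigma_n(A_\pm)\,\nu_\pm\otimes\nu_\pm$, and
\[
\det A'_\pm=\langle x,\nu_\pm\rangle^2\sigma_n(A_\pm)\geq(1-|y|^2)\,\sigma_n(A_\pm).
\]
This proves \eqref{deltaG}.

\emph{Step 2. Use of the gradient estimate.} By \eqref{hyp}, we have $N\geq1$ and $|Dh(z)|\leq2\sqrt N\,h(z)^{1-1/a}$ for $|z|\geq1/2$. Writing $h_0=h(x)\leq1$ and $h_\pm=h(x\pm y)$, we obtain
\begin{equation}\label{Lip}
\big|h_\pm^{1/a}-h_0^{1/a}\big|\leq2\sqrt N\,|y|=s\,h_0^{1/a},\qquad s:=2\sqrt N\,|y|\,h_0^{-1/a}\geq|y| .
\end{equation}
If $s\geq1/8$, then $h_0^{1/a}\leq16\sqrt N|y|$, and so $h_\pm\leq(18\sqrt N|y|)^a$. Since $\omega\leq h_++h_-$, this bounds $M$.

Suppose that $s<1/8$. Then $h_0\geq|y|^a$, and \eqref{Lip} gives $|h_\pm/h_0-1|\leq3s<1/2$. Equation \eqref{gen-eq} reads
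\[
G(z)=G_0(z)+\Psi\Big(\log\frac{h(z)}{|z|}\Big),
\]
where
\[
G_0(z)=\log f\Big(\frac z{|z|}\Big)-k\log|z|,\qquad\Psi(t)=\log\psi(e^t).
\]
We have $|\delta_yG_0(x)|\leq C|y|^a$. By \eqref{structure}, $p-1\leq\Psi'\leq k+1$ and $|\Psi''|\leq k+1$ on $(-\infty,0]$. The numbers
\[
d_\pm=\log\frac{h_\pm}{h_0}-\log|x\pm y|
\]
satisfy $|d_\pm|\leq Cs$. Using $\log(1+t)\geq t-t^2$ for $|t|\leq1/2$, and $\log|x+y|+\log|x-y|\leq|y|^2$, we also find
\[
d_++d_-\geq\frac{\omega}{h_0}-Cs^2 .
\]
Taylor's formula for $\Psi$ at $\log h_0$ now yields
\[
\delta_yG(x)\geq(p-1)\frac\omega{h_0}-Cs^2-C|y|^a .
\]
Compare this with \eqref{deltaG}. Since $p>1$, $1-2/a<0$ and $|y|^a\leq h_0\leq1$, we conclude that
\[
\omega\leq Ch_0s^2+C|y|^a\leq C|y|^2h_0^{1-2/a}+C|y|^a\leq C|y|^a .
\]
Thus $M\leq C$, and \eqref{diff} is proved.

\emph{Step 3. From one-sided to two-sided bounds.} Now let $1<a\leq2$. For $x\in\Sn$, let $\ell_x(z)=\langle Dh(x),z\rangle$ be the tangent function of $h$ at $x$. Fix $|y|\leq1/2$ and put $\phi(t)=h(x+ty)-h(x)$. By \eqref{diff},
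\[
\phi(t)-2\phi(t/2)=\delta_{ty/2}h(x+ty/2)\leq Ct^a|y|^a\qquad\text{for }0<t\leq1 .
\]
Take $t=2^{-j}$, multiply by $2^j$ and sum over $j\geq0$. As $a>1$, we get $\phi(1)-\phi'(0)\leq C|y|^a$. In other words,
\[
h-\ell_x\leq Cr^a\quad\text{on }B_r(x),\qquad0<r\leq1/2 .
\]
The function $h-\ell_x$ is subharmonic and vanishes at $x$, so its integral over $B_r(x)$ is nonnegative. Consequently
\begin{equation}\label{Camp}
\frac1{|B_r|}\int_{B_r(x)}|h-\ell_x|\leq Cr^a .
\end{equation}
Let $x,x'\in\Sn$ with $0<r=|x-x'|\leq1/4$. Since $B_r(x)\subset B_{2r}(x')$, \eqref{Camp} shows that the mean of $|\ell_x-\ell_{x'}|$ over $B_r(x)$ is at most $Cr^a$. This mean is at least $c\,r|Dh(x)-Dh(x')|$, because $\ell_x-\ell_{x'}$ is affine. Hence
\[
|Dh(x)-Dh(x')|\leq C|x-x'|^{a-1}.
\]
Together with $|Dh|\leq\sqrt N$, this proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec5}
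\subsection{Proof of Theorem \ref{main} (i)}
Following an idea of \cite{CW06}, we raise the power of $h$ near $h=0$ so that the approximate solutions are positive. We first treat a pure power with exponent larger than $k$. This case is well known \cite{HMS04,CW06}, and we give the short argument for completeness.

\begin{lem}\label{super}
For every positive $g\in C^{2,1/2}(\Sn)$, the equation $\sigma_k(b[h])=gh^{k+1}$ has a unique positive admissible solution $h\in C^{4,1/2}(\Sn)$. The norm $\|\log h\|_{C^{4,1/2}}$ is bounded in terms of $n,k$ and $\|\log g\|_{C^{2,1/2}}$.
\end{lem}

\begin{proof}
With $w=\log h$, the equation becomes
\[
\log\sigma_k(\nabla^2w+\nabla w\otimes\nabla w+I)-w=\log g .
\]
The maximum principle gives uniqueness and the bounds $\binom nk/\max g\leq h\leq\binom nk/\min g$. The linearized operator has zero-order coefficient $-1$, so it is invertible. Lemma \ref{grad}, applied to $h/\max h$ with $q\equiv k+1$, bounds the gradient, and Lemma \ref{higher} bounds $\|h\|_{C^{4,1/2}}$. Existence follows by the continuity method along the path $g^t$, $0\leq t\leq1$, starting from the constant solution $\binom nk$.
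\end{proof}

Put $m=k+2-p>0$.

\begin{lem}\label{approx}
Let $f$ be positive and smooth, and let $0<\varepsilon\leq1$. There exist $\lambda>0$ and a positive, smooth, admissible function $u$ such that
\begin{equation}\label{eps-eq}
\sigma_k(b[u])=\lambda f\,\frac{u^{k+1}}{(u+\varepsilon)^m},\qquad\max_{\Sn}u=1 .
\end{equation}
Moreover,
\begin{equation}\label{uniform}
C^{-1}\leq\lambda\leq C,\qquad|\nabla u|^2\leq Cu^{\frac{2p}{k+1}},\qquad\|u\|_{C^{1,\beta}}\leq C,
\end{equation}
where $\beta$ is as in Theorem \ref{main} and $C$ depends only on $n,k,p$ and $\|\log f\|_{C^{1,\beta}}$.
\end{lem}

\begin{proof}
For $\phi\in C^{2,1/2}(\Sn)$ and $s\in[0,1]$, let $h$ be the solution given by Lemma \ref{super} with $g=f^s(e^\phi+\varepsilon)^{-sm}$. Define
\[
\mathcal S(\phi,s)=\log\frac h{\max h}.
\]
By the estimate and the uniqueness in Lemma \ref{super}, $\mathcal S$ is a continuous compact map from $C^{2,1/2}\times[0,1]$ to $C^{2,1/2}$. Also, $\mathcal S(\cdot,0)=0$.

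Suppose that $\phi=\mathcal S(\phi,s)$. Then $u=e^\phi$ is admissible, and with $\lambda=\max h$ it satisfies
\[
\sigma_k(b[u])=f^s\psi(u),\qquad\max u=1,\qquad\psi(t)=\frac{\lambda t^{k+1}}{(t+\varepsilon)^{sm}}.
\]
For this $\psi$,
\[
q(t)=k+1-\frac{sm\,t}{t+\varepsilon}\in[p-1,k+1],\qquad|tq'(t)|=\frac{sm\,\varepsilon t}{(t+\varepsilon)^2}\leq k+1,
\]
so \eqref{structure} holds. As $2^{-m}\lambda\leq\psi(1)\leq\lambda$, Lemmas \ref{grad} and \ref{noncol} give
\begin{equation}\label{fixed}
u^2+|\nabla u|^2\leq Nu^{\frac{2p}{k+1}},\qquad C^{-1}\leq\lambda\leq C,
\end{equation}
with constants independent of $s$ and $\varepsilon$. At a minimum point of $u$ we have $b[u]\geq uI$, and therefore
\[
\binom nku^k\leq C\varepsilon^{-m}u^{k+1}.
\]
Thus $u\geq c\,\varepsilon^m$. By Lemma \ref{higher}, $\|\phi\|_{C^{2,1/2}}$ is bounded by a constant depending on $\varepsilon$ and $f$, but not on $s$.

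The Leray-Schauder theorem \cite[Thm.~11.6]{GT01} now provides a fixed point of $\mathcal S(\cdot,1)$. The corresponding function $u$ solves \eqref{eps-eq} and is smooth by Schauder theory. The first two estimates in \eqref{uniform} are contained in \eqref{fixed}. Since $u\leq1$, \eqref{fixed} also implies \eqref{hyp} with $\gamma=\min\{1,2p/(k+1)\}$. For this value, $\gamma/(2-\gamma)=\beta$, and Lemma \ref{Holder} gives the last estimate.
\end{proof}

Now let $f$ be as in Theorem \ref{main}. Choose positive smooth functions $f_j\to f$ uniformly, with $\|\log f_j\|_{C^{1,\beta}}\leq C\|\log f\|_{C^{1,\beta}}$. Let $(u_j,\lambda_j)$ be given by Lemma \ref{approx} for $f_j$ and $\varepsilon=1/j$. Along a subsequence, $\lambda_j\to\lambda$ and $u_j\to u$ in $C^1(\Sn)$. The limit satisfies $u\geq0$, $\max u=1$ and \eqref{uniform}. Since $p>1$,
\[
\frac{t^{k+1}}{(t+\varepsilon)^m}=t^{p-1}\Big(\frac t{t+\varepsilon}\Big)^m\longrightarrow t^{p-1}
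\]
uniformly on $[0,1]$ as $\varepsilon\to0$. Hence $\sigma_k(b[u_j])\to\lambda fu^{p-1}$ uniformly. By homogeneity,
\[
h=\lambda^{-\frac1{k+1-p}}u
\]
is a weak solution of \eqref{main-eq}, and it satisfies the estimates in (i). \qed

\subsection{Proof of Theorem \ref{maintheo-dummy} (ii)}\label{maintheo-dummy-sec}
\makeatletter\protected@edef\@currentlabel{1.2}\makeatother\label{maintheo-dummy}
We adapt Lutwak's uniqueness argument \cite{L93}. Let $h$ and $\tilde h$ be weak solutions, and set
\[
J=\int_{\Sn}fh^p>0,\qquad\tilde J=\int_{\Sn}f\tilde h^p>0 .
\]
Apply Lemma \ref{Mink} to the two approximating sequences and pass to the limit. This is legitimate because the functions converge uniformly and the measures converge weakly. Together with H\"older's inequality, we obtain
\begin{equation}\label{chain}
\tilde J^{\frac1{k+1}}J^{\frac k{k+1}}\leq\int_{\Sn}f\,\tilde h\,h^{p-1}\leq\tilde J^{\frac1p}J^{1-\frac1p}.
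\end{equation}
Since $p<k+1$, it follows that $\tilde J\geq J$. By symmetry, $\tilde J=J$. Thus equality holds in H\"older's inequality in \eqref{chain}. As $p>1$ and $f>0$, the functions $h$ and $\tilde h$ are proportional, and $J=\tilde J$ forces $h=\tilde h$.

If a convex body $K$ solves \eqref{main-eq} in the sense of measures, its support function is a weak solution by Section \ref{sec2}. It therefore coincides with the solution found in (i). In particular it is differentiable on $\R^{n+1}\setminus\{0\}$, which means that $K$ is strictly convex \cite[Cor.~1.7.3]{S14}. \qed

\subsection{Proof of Theorem \ref{main} (iii)}
Let $1<p<(k+1)/2$, so that
\[
a=1+\beta=\frac{k+1}{k+1-p}\in(1,2).
\]
Fix $c_0\in(a-1,1)$. On $\Sn$, write $z=x_{n+1}$ and $d=z+c_0$, and define
\[
h=(\max\{d,0\})^a .
\]
This function belongs to $C^{1,\beta}(\Sn)$, and it is not in $C^{1,\beta'}(\Sn)$ for any $\beta'>\beta$. Since $\nabla^2z=-zI$ and $|\nabla z|^2=1-z^2$, on $\{d>0\}$ we have
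\[
b[h]=a(a-1)d^{a-2}\,\nabla z\otimes\nabla z+d^{a-1}\mu I,\qquad\mu:=c_0-(a-1)z>0 .
\]
Hence $b[h]>0$ on $\{d>0\}$, while $b[h]=0$ on $\{d<0\}$. A great circle meets $\{d=0\}$ in at most two points, and $h$ is $C^1$. It follows that $h$ is the support function of a convex body $K$ containing the origin.

Using $k(a-1)-1=a(p-1)$, we compute on $\{d>0\}$ that
\[
\sigma_k(b[h])=h^{p-1}\,\mu^{k-1}\left[\binom nkd\mu+\binom{n-1}{k-1}a(a-1)(1-z^2)\right].
\]
The factor multiplying $h^{p-1}$ is a polynomial in $z$ that is positive on the closed interval $[-c_0,1]$. Extend it from this interval to a positive smooth function of $z\in[-1,1]$, and call the result $f$.

On $\{d\leq0\}$ we have $Dh=0$. Thus the origin is the only boundary point of $K$ with an outer normal in this set, and $S_k(K,\{d\leq0\})=0$ by the local Steiner formula. Consequently, $K$ solves \eqref{main-eq} in the sense of measures. By (ii), $h$ is the only weak solution for this $f$. This proves (iii). \qed

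\end{document}
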